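\documentclass[12pt]{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\cC{\mathcal{C}}
\def\cF{\mathcal{F}}
\def\cL{\mathcal{L}}
\def\cS{\mathcal{S}}
\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bQ{\mathbb{Q}}
\def\bR{\mathbb{R}}

\begin{document}

\title{A short proof of global well-posedness for hyperbolic SPDEs with
locally Lipschitz coefficients and space-time L\'evy white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This article gives a short proof of the theorems of Balan, Jim\'enez and
Quer-Sardanyons on the fractional wave equation in a bounded domain, with
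L\'evy white noise and locally Lipschitz coefficients of linear growth. For a
noise of finite variance, existence and uniqueness come from the same comparison
lemma. A noise of infinite variance is turned into one of finite variance by an
explicit equivalent change of probability. The argument needs neither symmetry of
the noise nor smoothness of the boundary, and it shows that the solution has
continuous paths in a fractional Sobolev space.
\end{abstract}

\section{Introduction}

A space-time L\'evy white noise describes impulses that hit a medium at random
times and places. When the sizes of the impulses have heavy tails, the noise has
no variance, and the $L^2$-theory of SPDEs does not apply to it directly.

\medskip

We work with random field solutions in the sense of Walsh \cite{walsh86}; the
Hilbert space theory is presented in \cite{PZ07}. For Lipschitz coefficients,
random field solutions with L\'evy noise were constructed in \cite{bie98} under a
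moment condition, in \cite{balan14} for stable noise on bounded domains, and in
\cite{chong17} for heavy-tailed noise on $\bR^d$. Their paths were studied in
\cite{CDH19}. Heavy tails are usually treated by deleting the jumps above a level
$K$ and joining the resulting solutions along stopping times.

Locally Lipschitz coefficients call for a second truncation; see
\cite{DKZ19,FKN24} for Gaussian noise. For evolution equations with jumps in a
Hilbert space, Tappe \cite{tappe12} proved global well-posedness under local
Lipschitz and linear growth conditions, using the moving frame of \cite{FTT10} and
an interlacing of the large jumps. Abstract hyperbolic equations with jumps are
considered in \cite{ZB16}. The recent article \cite{jimenez26} gives weak
existence for the heat equation with stable noise and continuous coefficients.

The closest work is that of Balan, Jim\'enez and Quer-Sardanyons \cite{BJQ}. They
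proved global well-posedness of the fractional wave equation on a smooth bounded
domain, for a noise of finite variance (their Theorem 1.3) and for a symmetric
noise (their Theorem 1.6). Our purpose is to give a simpler proof of both
theorems. We use no result of \cite{BJQ} and no well-posedness theorem from the
literature. Apart from basic stochastic calculus, we quote only the Laplace
functional of a Poisson random measure and the Gaussian bound for the Dirichlet
heat kernel.

\medskip

Let $D\subset\bR^d$ be a bounded open set, of Lebesgue measure $|D|$, and put
$D_t=[0,t]\times D$. Let $(e_k)_{k\ge1}$ be an orthonormal basis of $L^2(D)$ made
of Dirichlet eigenfunctions of $-\Delta$, with eigenvalues
$0<\lambda_1\le\lambda_2\le\dots$. For $r>0$, the Sobolev space $H_r=H_r(D)$
consists of the functions $h\in L^2(D)$ with
\[
\|h\|_{H_r}^2:=\sum_{k\ge1}\lambda_k^r\langle h,e_k\rangle^2<\infty .
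\]
The Green function of $\partial_t^2+(-\Delta)^\gamma$ is
\begin{equation}\label{def-G}
G_t(x,y)=\sum_{k\ge1}\frac{\sin(\theta_kt)}{\theta_k}\,e_k(x)e_k(y),
\qquad \theta_k=\lambda_k^{\gamma/2},\quad t\ge0 .
\end{equation}

On a complete probability space $(\Omega,\cF,\bP)$, let $J$ be a Poisson random
measure on $\bR_+\times\bR^d\times\bR_0$, where $\bR_0=\bR\setminus\{0\}$. Its
intensity is $\mu=dt\,dx\,\nu(dz)$, with
\begin{equation}\label{levy}
\int_{\bR_0}(z^2\wedge1)\,\nu(dz)<\infty .
\end{equation}
We write $\widetilde J=J-\mu$. The filtration is the one generated by $J$ and the
null sets.

\bigskip

In the first part (Section \ref{sec-fin}), we suppose that
\begin{equation}\label{m2}
m_2:=\int_{\bR_0}z^2\,\nu(dz)<\infty ,
\end{equation}
and the noise is $L(B)=\int_{B\times\bR_0}z\,d\widetilde J$. The equation is
\begin{equation}\label{eq}
\begin{cases}
\partial_t^2u=-(-\Delta)^\gamma u+b(u)+\sigma(u)\dot L & \text{in }(0,\infty)\times D,\\
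u=\partial_tu=0 & \text{on }\{0\}\times D,\\
u=0 & \text{on }(0,\infty)\times\partial D .
\end{cases}
\end{equation}

\begin{definition}\label{def-sol}
A predictable field $u$ is a \emph{global solution} of \eqref{eq} if, for each
$t\ge0$ and $x\in D$, almost surely (a.s.),
\begin{equation}\label{mild}
u(t,x)=\int_{D_t}G_{t-s}(x,y)b(u(s,y))\,dy\,ds
+\int_{D_t}G_{t-s}(x,y)\sigma(u(s,y))\,L(ds,dy).
\end{equation}
A \emph{solution on $[0,T]$} is defined in the same way, with $t\le T$. A field is
\emph{bounded on $D_T$} if its paths belong a.s.\ to $L^\infty(D_T)$, and
\emph{locally bounded} if this holds for all $T$.
\end{definition}

\begin{assumption}\label{ass}
The functions $b,\sigma:\bR\to\bR$ are Lipschitz on every bounded interval, and
there is a constant $K$ such that $b(\xi)^2+\sigma(\xi)^2\le K(1+\xi^2)$ for all
$\xi\in\bR$.
\end{assumption}

The first theorem contains Theorem 1.3 of \cite{BJQ}.

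\begin{theorem}\label{main}
Let $\gamma>d$ and $r\in(\frac d2,\gamma-\frac d2)$, and suppose that \eqref{m2}
and Assumption \ref{ass} hold. Then:
\begin{itemize}
\item[(a)] equation \eqref{eq} has a global solution $u$ with paths in
$C([0,\infty);H_r)$;
\item[(b)] every locally bounded global solution is a modification of $u$.
\end{itemize}
In particular, up to modification, $u$ is the only global solution such that
\begin{equation}\label{cadlag}
\text{a.s., $u(t,\cdot)\in H_r$ for all $t\ge0$ and
$t\mapsto\|u(t,\cdot)\|_{H_r}$ is c\`adl\`ag.}
\end{equation}
Moreover, $\bE\sup_{t\le T}\|u(t,\cdot)\|_{H_r}^2<\infty$ for all $T$.
\end{theorem}

The proof goes as follows. A maximal inequality for the linear equation shows
that, once $b$ and $\sigma$ are truncated at level $N$, the right-hand side of
\eqref{mild} is a contraction. Call its fixed point $u_N$. The same contraction
shows that a solution of the equation truncated at a higher level, or not
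truncated at all, equals $u_N$ on the event where it is bounded by $N$ (Lemma
\ref{compare}). This is already uniqueness. It also gives
$\bP(u_{N+1}\ne u_N)\le C/N^2$, so the sequence $(u_N)$ is eventually constant, and
this is existence. Thus one lemma takes the place of the three consistency lemmas
and the two uniqueness proofs of \cite{BJQ}, and no pasting along stopping times
is needed.

Several ingredients are borrowed. Truncation of the coefficients is classical, and
the weighted norm is Bielecki's \cite{bielecki56}. Applying Doob's inequality to
each Fourier mode is taken from \cite{BJQ}; see also \cite{CDH19}. We apply it only
once, to a linear equation. Summing the modes directly makes the stochastic Fubini
theorem unnecessary, and one standard heat kernel bound replaces Weyl's law, the
eigenfunction estimates and the Sobolev embedding theorem.

\bigskip

In the second part (Section \ref{sec-inf}), only \eqref{levy} is assumed. The noise
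is the L\'evy basis defined on bounded predictable sets $A$ by
\begin{equation}\label{def-Lambda}
\Lambda(A)=\int 1_A\,1_{\{|z|\le1\}}\,z\,d\widetilde J+\int 1_A\,1_{\{|z|>1\}}\,z\,dJ .
\end{equation}
Solutions are defined by \eqref{mild} with $\Lambda$ in place of $L$, the integral
being the one recalled in Section \ref{sec-bases}. The second theorem contains
Theorem 1.6 of \cite{BJQ}, where $\nu$ is required to be symmetric.

\begin{theorem}\label{main2}
Let $\gamma>d$ and $r\in(\frac d2,\gamma-\frac d2)$, and suppose that \eqref{levy}
and Assumption \ref{ass} hold. Then statements (a) and (b) of Theorem \ref{main}
hold for equation \eqref{eq} driven by $\Lambda$. In particular, up to
modification, this equation has exactly one global solution satisfying
\eqref{cadlag}.
\end{theorem}

\begin{corollary}
The conclusions of Theorem \ref{main2} hold for the $\alpha$-stable measure
$\nu(dz)=(c_-1_{\{z<0\}}+c_+1_{\{z>0\}})|z|^{-1-\alpha}dz$, for all
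$\alpha\in(0,2)$ and $c_\pm\ge0$.
\end{corollary}

\begin{remark}
The paths of $u$ are continuous because an impulse changes the velocity
$\partial_tu$ and not the position $u$. As in \cite{BJQ}, the condition $\gamma>d$
excludes the classical wave equation.
\end{remark}

For Theorem \ref{main2} we do not truncate the noise. We make the large jumps less
likely instead: under an equivalent probability, the L\'evy measure on $D_T$
becomes $(1\wedge z^{-2})\nu(dz)$, whose second moment is the integral in
\eqref{levy}. Theorem \ref{main2} then reduces to the finite variance case. Gaining
square integrability by a change of probability is a classical device for
semimartingales; for random measures, see \cite{BJ83} and Theorem A.4 of
\cite{CDH19}. Here we use the usual likelihood ratio of two Poisson measures,
which has the advantage that the noise remains a L\'evy white noise.

\medskip

Sections \ref{sec-fin} and \ref{sec-inf} contain the proofs of Theorems \ref{main}
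and \ref{main2}, respectively. Two standard facts are proved in the appendices.

\section{The finite variance case}\label{sec-fin}

Section \ref{sec-prelim} fixes the notation, Section \ref{sec-lip} solves the
truncated equations, and Section \ref{sec-proof} removes the truncation. We fix
$T>0$, $\gamma>d$ and $r\in(\frac d2,\gamma-\frac d2)$. As long as $T$ is fixed,
the intensity of $J$ matters only on $D_T\times\bR_0$.

\subsection{Preliminaries}\label{sec-prelim}

By Lemma \ref{kappa},
\[
\kappa_p:=\sup_{x\in D}\sum_{k\ge1}\lambda_k^{-p}e_k(x)^2<\infty
\qquad\text{for all }p>d/2 .
\]
We use this for $p=\gamma/2$, $p=r$ and $p=\gamma-r$. The Cauchy--Schwarz
inequality shows that the series \eqref{def-G} converges absolutely, with partial
sums bounded by $\kappa_{\gamma/2}$. It also shows that the Fourier series of any
$h\in H_r$ converges uniformly. We identify $h$ with its continuous sum, and we
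have
\begin{equation}\label{embed}
\sup_D h^2\le\kappa_r\|h\|_{H_r}^2,\qquad
\int_Dh^2\le\lambda_1^{-r}\|h\|_{H_r}^2 .
\end{equation}
Let $\cC$ be the class of adapted processes with paths in $C([0,T];H_r)$. By
\eqref{embed}, they are bounded and continuous on $D_T$, hence predictable.

Integrals written without a differential are Lebesgue integrals. Let $\cL^0$ be
the class of predictable fields $H$ on $D_T$ with $\int_{D_T}H^2<\infty$ a.s. Let
$\cL^2$ be the Hilbert space of those with $\bE\int_{D_T}H^2<\infty$, modulo
equality $d\bP\,dt\,dx$-almost everywhere (a.e.). For $H\in\cL^2$, the It\^o
integral $M_t=\int_{D_t}H\,dL=\int_{D_t\times\bR_0}Hz\,d\widetilde J$ is a
c\`adl\`ag martingale, and
\begin{equation}\label{iso}
\bE M_t^2=m_2\,\bE\int_{D_t}H^2 .
\end{equation}
The integral extends to $\cL^0$ by stopping; see \cite[Section II.3]{IW89}.

Since $G$ is bounded, for $f,g\in\cL^0$ we may define
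\[
I(f,g)(t,x)=\int_{D_t}G_{t-s}(x,y)\big[f(s,y)\,dy\,ds+g(s,y)\,L(ds,dy)\big].
\]
By Lemma \ref{lenglart}(a), this operator is \emph{local}:
\begin{equation}\label{local}
I(f,g)(t,x)=I(f',g')(t,x)\quad\text{a.s.\ on }
\{(f,g)=(f',g')\text{ a.e.\ on }D_t\}.
\end{equation}

\subsection{The globally Lipschitz case}\label{sec-lip}

All our moment bounds come from the next lemma.

\begin{lemma}\label{maximal}
If $f,g\in\cL^2$, then $I(f,g)$ has a modification in $\cC$, which we always use.
With $C_0=(2T|D|+8m_2)\kappa_{\gamma-r}$, we have for $t\le T$
\begin{equation}\label{max}
\bE\sup_{s\le t}\|I(f,g)(s,\cdot)\|_{H_r}^2\le C_0\,\bE\int_{D_t}(f^2+g^2).
\end{equation}
\end{lemma}

\begin{proof}
Consider the real c\`adl\`ag semimartingale
$Y_k(t)=\int_{D_t}e_k(y)\,[f\,dy\,ds+g\,dL]$, and put
\[
Z_k(t)=\int_0^te^{-i\theta_ks}\,dY_k(s),\qquad
X_k(t)=\operatorname{Im}\big(e^{i\theta_kt}Z_k(t)\big)
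=\int_0^t\sin(\theta_k(t-s))\,dY_k(s).
\]
The jump of $e^{i\theta_kt}Z_k(t)$ at any time equals that of $Y_k$, which is real.
Hence $X_k$ is continuous. We have $|X_k|\le|Z_k|$. We bound the drift part of
$Z_k$ by the Cauchy--Schwarz inequality, and its martingale part by Doob's
inequality and \eqref{iso}:
\[
\bE\sup_{s\le t}X_k(s)^2\le
2T|D|\,\bE\int_{D_t}e_k^2f^2+8m_2\,\bE\int_{D_t}e_k^2g^2 .
\]
Multiplying by $\lambda_k^{r-\gamma}$ and summing over $k$ gives
\[
\bE\sum_{k\ge1}\lambda_k^{r-\gamma}\sup_{s\le t}X_k(s)^2
\le C_0\,\bE\int_{D_t}(f^2+g^2).
\]
So the series $U(t,\cdot)=\sum_k\theta_k^{-1}X_k(t)e_k$ converges a.s.\ in
$C([0,T];H_r)$, and its sum satisfies the bound \eqref{max}. By \eqref{embed}, it
also converges uniformly on $D_T$.

At a fixed point $(t,x)$, the $n$-th partial sum of $U$ is the integral defining
$I(f,g)(t,x)$, with $G$ replaced by the $n$-th partial sum of \eqref{def-G}. These
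kernels converge to $G$ pointwise and boundedly. By dominated convergence and
\eqref{iso}, the integrals converge to $I(f,g)(t,x)$ in $L^2(\Omega)$. Thus
$U(t,x)=I(f,g)(t,x)$ a.s.
\end{proof}

For $N\in\{1,2,\dots,\infty\}$, let $\pi_N(\xi)=\max(-N,\min(\xi,N))$ and
\[
\Phi_Nv=I\big(b(\pi_Nv),\sigma(\pi_Nv)\big),\qquad v\in\cL^0 .
\]
Equation \eqref{mild} reads $u=\Phi_\infty u$. For $\beta>0$, the formula
$\|v\|_\beta^2=\bE\int_{D_T}e^{-\beta t}v(t,x)^2\,dx\,dt$ defines an equivalent
norm on $\cL^2$.

\begin{theorem}\label{lip}
For each finite $N$, there is $\beta>0$ such that
\begin{equation}\label{contr}
\|\Phi_Nv-\Phi_Nw\|_\beta\le\tfrac12\|v-w\|_\beta\qquad\text{for all }v,w\in\cL^2,
\end{equation}
and there is $u_N\in\cC\cap\cL^2$ with $u_N=\Phi_Nu_N$. Moreover,
\begin{equation}\label{apriori}
C_1:=\sup_N\bE\sup_{t\le T}\|u_N(t,\cdot)\|_{H_r}^2<\infty .
\end{equation}
\end{theorem}

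\begin{proof}
By \eqref{embed} and \eqref{max}, $\Phi_N$ maps $\cL^2$ into $\cC\cap\cL^2$. Since
$b\circ\pi_N$ and $\sigma\circ\pi_N$ are Lipschitz, the same inequalities give a
constant $K_N>0$ such that
\[
\bE\int_D(\Phi_Nv-\Phi_Nw)(t,x)^2\,dx\le K_N\,\bE\int_{D_t}(v-w)^2 .
\]
Integration against $e^{-\beta t}dt$ yields \eqref{contr} with $\beta=4K_N$. Let
$\bar u\in\cL^2$ be the fixed point given by Banach's theorem, and let
$u_N=\Phi_N\bar u\in\cC$. Then $u_N=\bar u$ a.e., so $\Phi_Nu_N=u_N$.

The function $m(t)=\bE\sup_{s\le t}\|u_N(s,\cdot)\|_{H_r}^2$ is finite by
\eqref{max}. Since $|\pi_N(\xi)|\le|\xi|$, the growth condition, \eqref{embed} and
\eqref{max} give
\[
m(t)\le C_0K\int_0^t\big(|D|+\lambda_1^{-r}m(s)\big)\,ds .
\]
The constants do not depend on $N$, so Gronwall's lemma proves \eqref{apriori}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{sec-proof}

We write $\|v\|_\infty$ for the norm of a path in $L^\infty(D_T)$.

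\begin{lemma}[Comparison]\label{compare}
Let $N<M\le\infty$. Suppose that $v\in\cL^0$ satisfies $v(t,x)=\Phi_Mv(t,x)$ a.s.,
for each $(t,x)\in D_T$. Then, for each $(t,x)\in D_T$,
\[
v(t,x)=u_N(t,x)\quad\text{a.s.\ on }\{\|v\|_\infty\le N\}.
\]
\end{lemma}

\begin{proof}
Let $\chi(t)=1$ if $|v|\le N$ a.e.\ on $D_t$, and $\chi(t)=0$ otherwise. The
process $\chi$ is non-increasing. It is predictable, being the indicator of the
zero set of the continuous adapted process $\int_{D_t}1_{\{|v|>N\}}$. Put
\[
w=\chi v+(1-\chi)u_N .
\]
Since $|\chi v|\le N$ a.e., we have $w\in\cL^2$. On the event $\{\chi(t)=1\}$, we
have $\pi_Mv=\pi_Nw$ a.e.\ on $D_t$, and so $v(t,x)=\Phi_Nw(t,x)$ a.s.\ by
\eqref{local}. Therefore, at each $(t,x)$, a.s.,
\begin{equation}\label{key}
w-u_N=\chi\,(v-u_N)=\chi\,(\Phi_Nw-\Phi_Nu_N).
\end{equation}
By Fubini's theorem and \eqref{contr},
$\|w-u_N\|_\beta\le\frac12\|w-u_N\|_\beta$. Hence $w=u_N$ in $\cL^2$, and the last
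term in \eqref{key} vanishes a.s.\ at every $(t,x)$. Since $\chi\equiv1$ on
$\{\|v\|_\infty\le N\}$, the lemma follows.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}

\medskip

\emph{Step 1. There is a solution $u\in\cC$ on $[0,T]$.} Apply Lemma \ref{compare}
with $v=u_{N+1}$ and $M=N+1$. By continuity, the paths of $u_{N+1}$ and $u_N$
coincide a.s.\ on $\{\|u_{N+1}\|_\infty\le N\}$. By \eqref{embed}, \eqref{apriori}
and Chebyshev's inequality,
\[
\bP(u_{N+1}\ne u_N)\le\bP(\|u_{N+1}\|_\infty>N)\le\kappa_rC_1N^{-2}.
\]
By the Borel--Cantelli lemma, the sequence of paths $(u_N)$ is a.s.\ eventually
constant. Let $u\in\cC$ be its limit, set to $0$ on the exceptional null set.
Almost surely, the event $A_N=\{u=u_N,\ \|u\|_\infty\le N\}$ occurs for some $N$.
On $A_N$ we have $u=\pi_Nu_N$, so \eqref{local} gives
\[
\Phi_\infty u(t,x)=\Phi_Nu_N(t,x)=u(t,x)\quad\text{a.s.\ on }A_N .
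\]
Thus $u$ is a solution on $[0,T]$. By Fatou's lemma,
$\bE\sup_{t\le T}\|u(t,\cdot)\|_{H_r}^2\le C_1$. In particular, the stochastic
integral in \eqref{mild} has its integrand in $\cL^2$.

\medskip

\emph{Step 2. Every solution $v$ on $[0,T]$ that is bounded on $D_T$ is a
modification of $u$.} By Lemma \ref{compare} with $M=\infty$, we have
$v(t,x)=u_N(t,x)$ a.s.\ on $\{\|v\|_\infty\le N\}$. Let $N\to\infty$.

\medskip

\emph{Step 3. Conclusion.} By Step 2 and continuity, the solutions obtained for
$T=1,2,\dots$ a.s.\ extend one another. This proves (a), and Step 2 gives (b).
Property \eqref{cadlag} holds for $u$ by (a). Conversely, a c\`adl\`ag function is
bounded on $[0,T]$, so by \eqref{embed} any field satisfying \eqref{cadlag} is
locally bounded, and (b) applies to it. \qed

\section{The infinite variance case}\label{sec-inf}

We now assume only \eqref{levy}. Section \ref{sec-bases} recalls the integral with
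respect to $\Lambda$, and Section \ref{sec-proof2} identifies it with an It\^o
integral under another probability.

\subsection{Integration with respect to L\'evy bases}\label{sec-bases}

We use the same integral as \cite{BJQ}, which is that of \cite{BJ83}. Let $\cS$ be
the linear span of the indicators of bounded predictable sets. On $\cS$, the
integral $\int S\,d\Lambda$ is defined from \eqref{def-Lambda} by linearity. For
predictable $H$, put
\[
\|H\|_\Lambda=\sup\Big\{\bE\Big[\Big|\int S\,d\Lambda\Big|\wedge1\Big]:
S\in\cS,\ |S|\le|H|\Big\}.
\]
The field $H$ is \emph{$\Lambda$-integrable} if $\|H-S_n\|_\Lambda\to0$ for some
sequence $S_n\in\cS$. In that case, $\int H\,d\Lambda$ is the limit in probability
of $\int S_n\,d\Lambda$.

\subsection{Proof of Theorem \ref{main2}}\label{sec-proof2}

Fix $T>0$. Let $h(t,x,z)=z^{-2}$ on $D_T\times\{|z|>1\}$, and $h=1$ elsewhere. This
set has finite $\mu$-measure, so $c=\int(1-h)\,d\mu$ is finite and
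$\int\log h\,dJ$ is a.s.\ a finite sum. Define
\[
d\bQ=\exp\Big(c+\int\log h\,dJ\Big)\,d\bP .
\]

\begin{lemma}\label{tilt}
The measure $\bQ$ is a probability equivalent to $\bP$. Under $\bQ$, $J$ is a
Poisson random measure with intensity $h\mu$.
\end{lemma}

\begin{proof}
Poisson random measures of intensity $\mu$ are characterized by the identity
$\bE\,e^{-\int\psi\,dJ}=\exp(-\int(1-e^{-\psi})\,d\mu)$ for all measurable
$\psi\ge0$; see \cite[Theorem 3.9]{LP18}. For $\phi\ge0$, the choice
$\psi=\phi-\log h$ gives
\[
\int_\Omega e^{-\int\phi\,dJ}\,d\bQ=\exp\Big(c-\int(1-he^{-\phi})\,d\mu\Big)
=\exp\Big(-\int(1-e^{-\phi})\,h\,d\mu\Big).
\]
Taking $\phi=0$ shows that $\bQ$ is a probability, and general $\phi$ identifies
the law of $J$. The density is a.s.\ positive, so $\bQ$ is equivalent to $\bP$.
\end{proof}

Consequently, $\bP$ and $\bQ$ define the same null sets, filtration, classes
$\cL^0$ and $\cC$, and convergence in probability. On $D_T$, the L\'evy measure
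under $\bQ$ is $\nu'(dz)=(1\wedge z^{-2})\,\nu(dz)$, and by \eqref{levy},
\[
\int_{\bR_0}z^2\,\nu'(dz)=\int_{\bR_0}(z^2\wedge1)\,\nu(dz)<\infty .
\]
So, under $\bQ$, $L'(B)=\int_{B\times\bR_0}z\,d(J-h\mu)$ is a finite variance noise
on $D_T$, as in Section \ref{sec-fin}. Let $a=\int_{\{|z|>1\}}z\,\nu'(dz)$. This
number is finite, and it is $0$ if $\nu$ is symmetric.

\begin{lemma}\label{same}
Every $H\in\cL^0$, extended by $0$ outside $D_T$, is $\Lambda$-integrable, and
\begin{equation}\label{ident}
\int H\,d\Lambda=\int_{D_T}H\,dL'+a\int_{D_T}H\quad\text{a.s.},
\end{equation}
where the integral with respect to $L'$ is the It\^o integral under $\bQ$.
\end{lemma}

\begin{proof}
First let $H=1_A$. Since $h=1$ for $|z|\le1$, the compensated integrals of $Hz$
over $\{|z|\le1\}$ under $\bP$ and under $\bQ$ are equal. Indeed, both are the
limit in probability, as $\varepsilon\to0$, of the pathwise integrals
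$\int H1_{\{\varepsilon<|z|\le1\}}\,z\,d(J-\mu)$. Over $\{|z|>1\}$, compensation
under $\bQ$ subtracts $a\int_{D_T}H$ from the finite sum in \eqref{def-Lambda}.
This proves \eqref{ident} for indicators, hence for the elements of $\cS$ that
vanish outside $D_T$.

In general, choose $S_n\in\cS$ with $|S_n|\le|H|$ and $S_n\to H$ pointwise. By
dominated convergence, $\int_{D_T}(H-S_n)^2\to0$ a.s. If $R_n\in\cS$ and
$|R_n|\le|H-S_n|$, then $\int R_n\,d\Lambda\to0$ in probability, by \eqref{ident}
for $R_n$ and Lemma \ref{lenglart}(b) under $\bQ$. As the sequence $(R_n)$ is
arbitrary, $\|H-S_n\|_\Lambda\to0$. So $H$ is $\Lambda$-integrable, and Lemma
\ref{lenglart}(b) lets us pass to the limit in \eqref{ident} for $S_n$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main2}.} Let $v$ be predictable and bounded
on $D_T$. For $(t,x)\in D_T$, Lemma \ref{same} applies to
$H(s,y)=1_{\{s\le t\}}G_{t-s}(x,y)\sigma(v(s,y))$. Hence $v$ solves on $[0,T]$ the
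equation with data $(b,\sigma,\Lambda)$ under $\bP$ if and only if it solves the
equation with data $(b+a\sigma,\sigma,L')$ under $\bQ$.

The pair $(b+a\sigma,\sigma)$ satisfies Assumption \ref{ass}. By Steps 1 and 2 of
the proof of Theorem \ref{main}, the second equation has a solution $u\in\cC$, and
all its solutions bounded on $D_T$ are modifications of $u$. The same is therefore
true of the first equation. These two statements no longer involve $\bQ$ and hold
for every $T$, so Step 3 applies without change. \qed

\appendix

\section{Sobolev spaces}

The following standard estimate is the source of the embedding \eqref{embed}.

\begin{lemma}\label{kappa}
If $p>d/2$, then $\kappa_p=\sup_{x\in D}\sum_k\lambda_k^{-p}e_k(x)^2<\infty$.
\end{lemma}

\begin{proof}
On any bounded open set, the Dirichlet heat kernel is dominated by the heat kernel
of $\bR^d$; see \cite[Section 2.1]{davies89}. On the diagonal, this says that
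\[
\sum_{k\ge1}e^{-\lambda_kt}e_k(x)^2\le(4\pi t)^{-d/2},\qquad t>0,\ x\in D .
\]
Multiply by $t^{p-1}$ and integrate over $(0,1)$. The right-hand side has a finite
integral because $p>d/2$. On the left-hand side, use
\[
\int_0^1t^{p-1}e^{-\lambda_kt}\,dt\ge
\lambda_k^{-p}\int_0^{\lambda_1}t^{p-1}e^{-t}\,dt . \qedhere
\]
\end{proof}

\section{Local property of the stochastic integral}

The next lemma is the usual consequence of Lenglart's argument \cite{lenglart77}.

\begin{lemma}\label{lenglart}
Suppose that \eqref{m2} holds, and let $H,H_n\in\cL^0$.
\begin{itemize}
\item[(a)] $\int_{D_T}H\,dL=0$ a.s.\ on the event $\{\int_{D_T}H^2=0\}$.
\item[(b)] If $\int_{D_T}H_n^2\to0$ in probability, then
$\int_{D_T}H_n\,dL\to0$ in probability.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\varepsilon,\delta>0$, $M_t=\int_{D_t}H\,dL$ and
$\tau=T\wedge\inf\{t:\int_{D_t}H^2\ge\delta\}$. Then
$M_\tau=\int_{D_T}1_{[0,\tau]}H\,dL$, so $\bE M_\tau^2\le m_2\delta$ by
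\eqref{iso}. Since $\tau=T$ when $\int_{D_T}H^2<\delta$, Chebyshev's inequality
gives
\[
\bP\Big(|M_T|>\varepsilon,\ \int_{D_T}H^2<\delta\Big)\le m_2\delta\,\varepsilon^{-2}.
\]
Letting $\delta\to0$ proves (a). For (b), apply this bound to $H_n$, let
$n\to\infty$, and then let $\delta\to0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{balan14} Balan, R. M. (2014). SPDEs with $\alpha$-stable L\'evy noise: a
random field approach. \emph{Int. J. Stoch. Anal.}, Article ID 793275.

\bibitem{BJQ} Balan, R. M., Jim\'enez, J. J. and Quer-Sardanyons, L. (2025). Global
well-posedness for hyperbolic SPDEs with non-Lipschitz coefficients driven by
space-time L\'evy white noise. Preprint arXiv:2511.23420, version of December 12,
2025.

\bibitem{BJ83} Bichteler, K. and Jacod, J. (1983). Random measures and stochastic
integration. In: \emph{Theory and Application of Random Fields}, Lecture Notes in
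Control and Inform. Sci. \textbf{49}, 1--18. Springer.

\bibitem{bielecki56} Bielecki, A. (1956). Une remarque sur la m\'ethode de
Banach--Cacciopoli--Tikhonov dans la th\'eorie des \'equations diff\'erentielles
ordinaires. \emph{Bull. Acad. Polon. Sci. Cl. III} \textbf{4}, 261--264.

\bibitem{chong17} Chong, C. (2017). Stochastic PDEs with heavy-tailed noise.
\emph{Stoch. Proc. Appl.} \textbf{127}, 2262--2280.

\bibitem{CDH19} Chong, C., Dalang, R. C. and Humeau, T. (2019). Path properties of
the solution to the stochastic heat equation with L\'evy noise. \emph{Stoch. PDE:
Anal. Comp.} \textbf{7}, 123--168.

\bibitem{DKZ19} Dalang, R. C., Khoshnevisan, D. and Zhang, T. (2019). Global
solutions to stochastic reaction-diffusion equations with super-linear drift and
multiplicative noise. \emph{Ann. Probab.} \textbf{47}, 519--559.

\bibitem{davies89} Davies, E. B. (1989). \emph{Heat Kernels and Spectral Theory}.
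Cambridge University Press.

\bibitem{FTT10} Filipovi\'c, D., Tappe, S. and Teichmann, J. (2010).
Jump-diffusions in Hilbert spaces: existence, stability and numerics.
\emph{Stochastics} \textbf{82}, 475--520.

\bibitem{FKN24} Foondun, M., Khoshnevisan, D. and Nualart, E. (2024). On the
well-posedness of SPDEs with locally Lipschitz coefficients. Preprint
arXiv:2411.09381.

\bibitem{IW89} Ikeda, N. and Watanabe, S. (1989). \emph{Stochastic Differential
Equations and Diffusion Processes}. Second edition. North-Holland.

\bibitem{jimenez26} Jim\'enez, J. J. (2026). Stochastic heat equations with
non-Lipschitz coefficients driven by symmetric $\alpha$-stable L\'evy white noise.
Preprint arXiv:2610.04895.

\bibitem{LP18} Last, G. and Penrose, M. (2018). \emph{Lectures on the Poisson
Process}. Cambridge University Press.

\bibitem{lenglart77} Lenglart, E. (1977). Relation de domination entre deux
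processus. \emph{Ann. Inst. H. Poincar\'e B} \textbf{13}, 171--179.

\bibitem{PZ07} Peszat, S. and Zabczyk, J. (2007). \emph{Stochastic Partial
Differential Equations with L\'evy Noise}. Cambridge University Press.

\bibitem{bie98} Saint Loubert Bi\'e, E. (1998). \'Etude d'une EDPS conduite par un
bruit poissonnien. \emph{Probab. Theory Related Fields} \textbf{111}, 287--321.

\bibitem{tappe12} Tappe, S. (2012). Some refinements of existence results for SPDEs
driven by Wiener processes and Poisson random measures. \emph{Int. J. Stoch.
Anal.}, Article ID 236327.

\bibitem{walsh86} Walsh, J. B. (1986). An introduction to stochastic partial
differential equations. In: \emph{\'Ecole d'\'Et\'e de Probabilit\'es de
Saint-Flour XIV}, Lecture Notes in Math. \textbf{1180}, 265--439. Springer.

\bibitem{ZB16} Zhu, J. and Brze\'zniak, Z. (2016). Nonlinear stochastic partial
differential equations of hyperbolic type driven by L\'evy-type noises.
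\emph{Discrete Contin. Dyn. Syst. Ser. B} \textbf{21}, 3269--3299.

\end{thebibliography}

\end{document}
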